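\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Mc{\widetilde{\mathfrak M}_c}
\def\C{\tilde C}
\def\com{\mathrm{com}}
\def\hgt{\mathrm{ht}}
\def\pf{\par\noindent{\em Proof: }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Fitting Theorem for Simple Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We give a short elementary proof that the chain condition on
centralizers up to finite index implies nilpotency of the Fitting subgroup. This
includes the theorem of Palac\'in and Wagner on groups type-definable in simple
theories, where we also recover relative definability.\end{abstract}
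\maketitle

\section{Introduction}
By a theorem of Fitting, the normal nilpotent subgroups of a group $G$ form a
directed family. Their union, the {\em Fitting subgroup} $F(G)$, is therefore
nilpotent exactly when their classes are bounded. The minimal condition on
centralizers forces such a bound. This is due to Derakhshan and Wagner
\cite{DW}, after work of Bryant \cite{Br} on periodic groups and of Poizat and
Wagner \cite{PoW,Wa95} on stable groups.

Groups in simple theories satisfy a weaker condition $\Mc$, which only restricts
chains of centralizers with large indices (Definition \ref{mc}). Palac\'in and
Wagner \cite[Theorem 3.9]{PW} showed that $F(G)$ is still nilpotent when $G$ is
type-definable in a simple theory. They first prove solubility, and then work
along a series of relatively definable subgroups, using Schlichting's theorem,
symmetry of almost centralizers, and the chain condition in quotients. Hempel
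\cite{He} extended this to groups all of whose definable sections are $\Mc$.
Recently Hempel and Karhum\"aki \cite{HK} proved the result for all
$\Mc$-groups. Their argument, the closest to ours, is purely group-theoretic. It
combines symmetry with a finiteness theorem for commutator subgroups from
\cite{He}, in order to apply Bryant's lemma on iterated centralizers modulo
suitable finite normal subgroups. From this it derives solubility of locally
nilpotent $\Mc$-groups, and it concludes by induction on the derived length,
using a lemma on modules from \cite{DW}.

Here we give a direct proof, also valid for all $\Mc$-groups (Theorem
\ref{fitting}). It assumes only Fitting's theorem and the three subgroup lemma.
There is no solubility step and no use of almost centralizers or iterated
centralizers, and the chain condition is never applied to a quotient.

The idea is to bound the class of one normal nilpotent subgroup $M$ at a time, by
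playing the two ends of its lower central series against each other. If $M$ has
class $m$, then $\gamma_k(M)$ commutes with $\gamma_{m+1-k}(M)$. When $m$ is
large, the chain condition yields some $k$, and some much larger $k'\le m/2$,
such that $\gamma_k(M)$ nearly commutes with the abelian group
$\gamma_{m+1-k'}(M)$. On the other hand, once $M$ contains a certain fixed normal
nilpotent subgroup, a commutator computation bounds $k'$ linearly in $k$. So $m$
cannot be large.

Several ingredients have a history. Lemma \ref{neumann} is B.~H.~Neumann's
argument for groups with bounded conjugacy classes \cite{Ne}, run for two
subgroups; for related statements see \cite[Theorem 2.27]{He} and \cite{DS}.
Lemma \ref{leibniz} is a standard computation, of the kind behind Hall's
nilpotency criterion \cite{Ha} and Bryant's \cite[Lemma 2.5]{Br}. The use of a
finite set whose centralizer is nearly minimal is common to the earlier proofs.

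Model theory enters the proof of nilpotency only through Fact \ref{simple}. We
keep the conventions of \cite{PW}: the ambient structure is sufficiently
saturated, parameters are allowed, a {\em type-definable} group is an
intersection of definable sets with a group law given by a formula, and a
subgroup is {\em relatively definable} if a single formula cuts it out of the
group. Section \ref{def} is a supplement which recovers relative definability of
$F(G)$. The separate theorem of \cite{PW} on supersimple hyperdefinable groups is
not treated here.

\section{Almost commuting subgroups}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, so that $[xy,z]=[x,z]^y[y,z]$. For
subgroups $H$ and $K$ of a group, $x^K$ is the set of $K$-conjugates of $x$, and
$$\com(H,K)=\{[h,k]:h\in H,\ k\in K\}.$$
This set has the same size as $\com(K,H)$. It generates the group $[H,K]$, which
is normalized by $H$ and by $K$.

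\begin{definition}\label{mc} Let $n\ge1$. A group $G$ is an {\em $\Mc$-group with
bound $n$} if there are no $g_0,\ldots,g_{n-1}\in G$ such that
$$|C_G(g_j:j<i):C_G(g_j:j\le i)|>n\quad\text{for all }i<n.$$
It is an {\em $\Mc$-group} if this holds for some $n$.\end{definition}
The displayed index is the number of conjugates of $g_i$ under $C_G(g_j:j<i)$. In
particular, a bound for $G$ is a bound for all its subgroups.

The next fact is a special case of \cite[Theorem 4.2.12]{Wa00}. We recall how it
follows from the definition of simplicity.
\begin{fact}\label{simple} A group $G$ type-definable in a simple theory is an
$\Mc$-group.\end{fact}
\pf By compactness, conjugation on $G$ is the restriction of a definable function
$y^x$. Suppose that $g_0,\ldots,g_{n-1}$ show that $n$ is not a bound, and put
$C_i=C_G(g_j:j<i)$. The right cosets of $C_0,\ldots,C_n$ form a tree of height
$n$ in which each non-terminal node has more than $n$ immediate successors. Label
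$C_{i+1}u$ by the formula $g_i^x=g_i^u$. The labels along a branch are
consistent, and those of two siblings contradict each other. If this happens for
all $n$, then by compactness the formula $y^x=z$ has the tree property, so the
theory is not simple.\qed

\begin{lemma}\label{neumann} Let $H$ and $K$ be subgroups of a group, with
$|h^K|\le n$ and $|k^H|\le n$ for all $h\in H$ and $k\in K$. Then
$|\com(H,K)|\le n^{n+2}$.\end{lemma}
\pf Choose $a\in H$ with $l=|a^K|$ maximal, say
$a^K=\{a^{k_1},\ldots,a^{k_l}\}$. The group $C=C_H(k_1,\ldots,k_l)$ has index at
most $n^n$ in $H$, so $H=CaT$ for some $T\subseteq H$ with $|T|\le n^n$. For
$u\in C$ the $l$ conjugates $(ua)^{k_i}=ua^{k_i}$ are distinct, so by maximality
$ua$ has no other $K$-conjugate. Hence $[ua,k]\in a^{-1}a^K$ for all $k\in K$,
and for $t\in T$
$$[uat,k]=[ua,k]^t\,[t,k]\in(a^{-1}a^K)^t\,(t^{-1}t^K).$$
The set on the right depends only on $t$ and has at most $n^2$ elements.\qed

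\begin{lemma}\label{ladder} Let $G$ be an $\Mc$-group with bound $n$, and put
$e=n^{n+2}$.
\begin{enumerate}
\item If $(H_i,K_i:i<2n)$ are subgroups with $[H_i,K_j]=1$ whenever $i<j$, then
$|\com(H_i,K_i)|\le e$ for some $i$.
\item Every subgroup $H$ has a finite subset $X$ with $|\com(H,C_G(X))|\le e$.
\end{enumerate}\end{lemma}
\pf (1) Suppose not. By Lemma \ref{neumann}, for each $i$ some element of $H_i$
has more than $n$ conjugates under $K_i$, or some element of $K_i$ has more than
$n$ conjugates under $H_i$. One alternative holds for at least $n$ indices. We
may assume it is the first, since the hypothesis is preserved when we exchange
the $H_i$ with the $K_i$ and reverse the order of the indices. Discarding the
other indices and renumbering, we get $g_i\in H_i$ with $|g_i^{K_i}|>n$ for
$i<n$. As $K_i\le C_G(g_j:j<i)$, this contradicts the bound $n$.

(2) Otherwise we can successively choose finite subsets
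$\emptyset=X_0\subseteq X_1\subseteq\cdots$ of $H$ with
$|\com(\langle X_{i+1}\rangle,C_G(X_i))|>e$. This contradicts (1) for
$H_i=\langle X_{i+1}\rangle$ and $K_i=C_G(X_i)$.\qed

\begin{remark}\label{abelian} Let $A,H\le G$, with $A$ contained in an abelian
normal subgroup of $G$. If $|\com(A,H)|\le e$, then $|[A,H]|\le e^e$. Indeed, for
$h\in H$ the map $a\mapsto[a,h]$ is a homomorphism on $A$ with at most $e$
values. So the abelian group $[A,H]$ is generated by at most $e$ elements, each
of order at most $e$.\end{remark}

\section{Nilpotency of the Fitting subgroup}
Let $M$ be a nilpotent group with lower central series
$M=\gamma_1\ge\gamma_2\ge\cdots$. For a normal subgroup $U$ put $U_{(0)}=U$ and
$U_{(i+1)}=[U_{(i)},M]$. The {\em height} $\hgt(U)$ is the least $s$ with
$U_{(s)}=1$. If $V\le U$ is also normal in $M$ and $|U:V|\le t$, then
$U_{(t)}\le V$, because the images of the $U_{(i)}$ in $M/V$ decrease strictly
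until they are trivial.

We use the three subgroup lemma in the form
$$[U_{(1)},V]\le[U,V]_{(1)}\,[U,V_{(1)}]\quad\text{for normal $U,V\le M$},$$
together with its consequence $[\gamma_i,\gamma_j]\le\gamma_{i+j}$; see
\cite[5.1.10 and 5.1.11]{Ro}.

\begin{lemma}\label{leibniz} Let $A$ and $N$ be normal in $M$, and
$s=\hgt([A,N])$. Then $[A_{(s+k)},N]\le[A,\gamma_k]$ for all $k\ge1$.\end{lemma}
\pf For every normal subgroup $V$ we have
$[A_{(t+1)},V]\le[A_{(t)},V]_{(1)}[A_{(t)},V_{(1)}]$. Since commutation with $M$
distributes over products of normal subgroups, induction on $t$ gives
$$[A_{(t)},V]\le\prod_{i+j=t}[A,V_{(i)}]_{(j)}.$$
Take $V=N$ and $t=s+k$. The factors with $j\ge s$ lie in $[A,N]_{(s)}=1$. The
others have $i\ge k$, and so lie in $[A,\gamma_k]$.\qed

\begin{proposition}\label{bound} Let $M$ be a nilpotent $\Mc$-group with bound
$n$, and put $e=n^{n+2}$. Suppose that a normal subgroup $N$ of class $c$
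contains a finite set $X$ with $|\com(M,C_M(X))|\le e$. Then the class of $M$ is
bounded in terms of $n$, $c$ and $|X|$.\end{proposition}
\pf Put $d=e^e$ and $r=d^{|X|}+1+d$.

\smallskip\noindent
{\em Step 1. If $B$ is an abelian normal subgroup with $|[B,N]|\le d$, then
$\hgt(B)\le r$.}

Each $x\in X$ has at most $d$ conjugates under $B$, so $C=C_B(X)$ has index at
most $d^{|X|}$ in $B$. The normal subgroup $E=[C,M]$ has order at most $d$, by
the assumption on $X$ and Remark \ref{abelian}. Moreover $CE/E$ is central in
$M/E$. Thus
$$B\ge CE\ge E\ge1$$
is a series of normal subgroups of $M$, and its three factors are killed by
$d^{|X|}$, one and $d$ commutations with $M$, respectively.

\smallskip\noindent
{\em Step 2. If $A$ is an abelian normal subgroup with $|[A,\gamma_k]|\le d$,
then $\hgt(A)\le(c+1)(k+r)$.}

Let $s=\hgt([A,N])$. By Lemma \ref{leibniz}, Step 1 applies to $B=A_{(s+k)}$.
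Hence
$$\hgt(A)\le\hgt([A,N])+k+r.$$
Now $[A,N]\le A$ satisfies the same hypotheses as $A$, so we may iterate. As
$[A,N]\le N$, we reach the trivial group after $c+1$ commutations with $N$.

\smallskip\noindent
{\em Step 3. Put $k_0=1$ and $k_{i+1}=(c+1)(k_i+r)+1$. Then the class $m$ of $M$
is less than $2k_{2n}$.}

Suppose $m\ge2k_{2n}$. For $i<2n$ the normal subgroup $A_i=\gamma_{m+1-k_{i+1}}$
has height exactly $k_{i+1}$, and it is abelian since $2(m+1-k_{i+1})>m$. For
$i<j$ we have $k_{i+1}\le k_j$, whence $[A_i,\gamma_{k_j}]\le\gamma_{m+1}=1$. By
Lemma \ref{ladder}(1) and Remark \ref{abelian} there is $i<2n$ with
$|[A_i,\gamma_{k_i}]|\le d$. But then Step 2 gives $\hgt(A_i)<k_{i+1}$, a
contradiction.\qed

\begin{theorem}\label{fitting} If $G$ is an $\Mc$-group, in particular if $G$ is
type-definable in a simple theory, then $F(G)$ is nilpotent.\end{theorem}
\pf Let $n$ be a bound for $G$; in the type-definable case it is provided by Fact
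\ref{simple}. By Lemma \ref{ladder}(2) there is a finite $X\subseteq F(G)$ with
$|\com(F(G),C_G(X))|\le n^{n+2}$. A product of finitely many normal nilpotent
subgroups is nilpotent by Fitting's theorem \cite[5.2.8]{Ro}. So we can fix a
normal nilpotent subgroup $N$ of $G$ containing $X$, and every finite subset of
$F(G)$ lies in a normal nilpotent subgroup $M\ge N$. Proposition \ref{bound}
bounds the class of all these $M$ by the same number. Hence $F(G)$ is
nilpotent.\qed

\section{Relative definability}\label{def}
Let $m$ be the class of $F(G)$. Then $g\in F(G)$ if and only if
$[g^{y_0},\ldots,g^{y_m}]=1$ for all $y_0,\ldots,y_m\in G$. So $F(G)$ is definable
if $G$ is. For type-definable $G$ this quantifier is not first-order, and we need
a nilpotent envelope. Such envelopes were constructed by Milliet \cite{Mi} in the
definable case, and in \cite[Lemma 3.4]{PW} in the type-definable case. We use
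the same kind of induction, with Lemma \ref{ladder}(2) in place of generic types
and Schlichting's theorem.

The {\em almost centralizer} of $H\le G$ is the subgroup
$\C_G(H)=\{g\in G:g^H\text{ is finite}\}$. It is normal if $H$ is, and does not
change when $H$ is replaced by a subgroup of finite index. For $X$ as in Lemma
\ref{ladder}(2) we have $C_G(X)\le\C_G(H)$. Note also that a subgroup is
relatively definable as soon as one of its subgroups of finite index is.

\begin{lemma}\label{almost} Let $G$ be type-definable in a simple theory, $A$ any
subgroup, and $K=\C_G(A)$. Then $A\cap\C_G(K)$ has finite index in $A$, and $K$
is relatively definable.\end{lemma}
\pf Take a finite $X\subseteq K$ with $C_G(X)\le\C_G(K)$. Then $A_0=C_A(X)$ has
finite index in $A$ and lies in $\C_G(K)$. Next take a finite $Y\subseteq A_0$
with $C_G(Y)\le\C_G(A_0)=K$. Since $Y\subseteq\C_G(K)$, the relatively definable
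group $C_G(Y)$ has finite index in $K$.\qed

\begin{theorem}\label{envelope} Let $G$ be type-definable in a simple theory.
Every normal nilpotent subgroup $H$ lies in a relatively definable normal
nilpotent subgroup. In particular, $F(G)$ is relatively definable.\end{theorem}
\pf We argue by induction on the class of $H$, for all $G$ at once; the case
$H=1$ is trivial. Put
$$A=Z(H),\qquad K=\C_G(A),\qquad Z=K\cap\C_G(K),\qquad B=AZ.$$
These groups are normal in $G$, and $HB\le K$. By Lemma \ref{almost} the groups
$K$ and $Z$ are relatively definable and $B/Z$ is finite. So $B$ is relatively
definable, and $G/B$ is type-definable in an imaginary sort. As $HB/B$ has smaller
class than $H$, there is a relatively definable normal subgroup $L\ge HB$ with
$L/B$ nilpotent. Intersecting with $K$, we may assume $L\le K$.

By Lemma \ref{ladder}(2) there is a finite $X\subseteq Z$ such that
$S=\com(Z,C_G(X))$ is finite. Since $X\cup S\subseteq Z\le\C_G(K)$, the set $Y$ of
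$L$-conjugates of elements of $X\cup S$ is finite. Let $L_0$ consist of the
elements of $L$ which centralize both $Y$ and $B/Z$. It is a relatively definable
normal subgroup of finite index in $L$. It is nilpotent, because $L/B$ is
nilpotent and
$$[B,L_0]\le Z,\qquad[Z,L_0]\le\langle S\rangle,\qquad[\langle S\rangle,L_0]=1.$$
Thus $F(L)$ contains $L_0$ with finite index, and is relatively definable. It is
nilpotent by Theorem \ref{fitting}, contains $H$, and is normal in $G$, being
characteristic in $L$. This completes the induction.

Finally, Theorem \ref{fitting} allows us to take $H=F(G)$, and a normal nilpotent
subgroup containing $F(G)$ is equal to it.\qed

\end{document}
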